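\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\so}{\widehat{\mathfrak{so}}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Quantum level-rank duality]{Level-rank duality for the orthogonal quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum affine algebras, level-rank duality, vertex operators}
\subjclass{Primary: 17B37}

\begin{abstract}
We prove a level-rank duality for $U_q(B_n^{(1)})$ and $U_q(D_n^{(1)})$ in all
ranks and at all levels $m\ge 3$. The dual algebra is a nonstandard deformation
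of $\so_m$, and it acts on the Fock space by explicit sums of vertex operators.
\end{abstract}

\maketitle

\section{Introduction}

Level-rank duality is the affine form of Howe duality: two affine algebras act
on one Fock space, and the multiplicity spaces of each are irreducible under the
other. I.~Frenkel found it in type $A$ \cite{Fr}, and Hasegawa established it for
the orthogonal and symplectic affine Lie algebras \cite{Ha}. A vertex algebra
version in types $B$ and $D$ is given in \cite{JL}, and further pairs of classical
affine Lie algebras were treated recently in \cite{HHLQ}.

The duality has been $q$-deformed in type $A$, by Uglov on semi-infinite wedges
\cite{U} and by Feigin, Jimbo and Mukhin with vertex operators \cite{FJM1}. For
orthogonal algebras, deformations are known in finite type
\cite{NUW,ST,W,BK}. There the partner of a Drinfeld--Jimbo algebra is the
nonstandard algebra $U'_q(\mathfrak{so}_m)$ of Gavrilik and Klimyk \cite{GK}. To
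our knowledge the corresponding problem for the quantum affine algebras of types
$B$ and $D$ has remained open.

In this paper we solve it on the Neveu--Schwarz Fock space. We construct $m-1$
currents which commute with the level $m$ action of $U_q(\so_N)$. They satisfy
quadratic and Serre relations which deform a presentation of $\so_m$ at level
$N$. After one reflection is adjoined on each side, as is already necessary for
$q=1$, the two algebras are mutual commutants.

Each current is a sum of $N$ terms, modelled on the composition of a type I and a
type II vertex operator. Such compositions were used by Jimbo and Shiraishi to
obtain the deformed Virasoro algebra \cite{JS}. We work with the Drinfeld
coproduct, for which vertex operators become exponentials, as Ding and Iohara
observed \cite{DI}. The exponents, and the cancellation of poles between
neighbouring terms, follow the pattern of the first current of a deformed
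$W$-algebra \cite{FR}. Related relations, with additional Cartan currents, define
the comodule algebra of \cite{FJM2}.

Section 2 introduces the two algebras. In Section 3 we define their actions and
state Theorems \ref{T1} and \ref{T2}. Section 4 proves the first theorem by
vertex operator calculus. Section 5 studies the limit $q=1$ and proves the
duality.

\section{The algebra $U_q(\so_N)$ and its dual}

Fix $N\ge5$, equal to $2n$ or $2n+1$, and put $h=N-2$, $\xi=q^h$. We work over
$\mathbb K=\mathbb C(q^{1/2})$. Let $\cO\subset\mathbb K$ be the local ring at
$q^{1/2}=1$. For $p\in\cO$ we write $\bar p(q)=p(q^{-1})$ and
$\dot p=(dp/dq)(1)$. Set
\[
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\quad s(x)=x^{-1/2}-x^{1/2},\quad
\delta(x)=\sum_{r\in\Z}x^r,\quad \tilde\delta(x)=x^{1/2}\delta(x).
\]
As a series, $1/s(x)$ means $x^{1/2}+x^{3/2}+\cdots$, so that
$\tilde\delta(x)=1/s(x)+1/s(x^{-1})$.

Let $\ep_1,\dots,\ep_n$ be orthonormal. The simple roots of $\mathfrak{so}_N$ are
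$\al_i=\ep_i-\ep_{i+1}$ for $i<n$, together with $\al_n=\ep_{n-1}+\ep_n$ for even
$N$ and $\al_n=\ep_n$ for odd $N$. We use $\bU=U_q(\so_N)$, without the degree
operator, in its Drinfeld realization \cite{Dr,Be}. It has currents $E_i(z)$,
$F_i(z)$, $\psi_i(z)$, $\varphi_i(z)$ and a central element $\gamma^{1/2}$. With
$q_i=q^{(\al_i|\al_i)/2}$, our normalization is fixed by the relations
\begin{gather*}
(z-q^{(\al_i|\al_j)}w)E_i(z)E_j(w)=(q^{(\al_i|\al_j)}z-w)E_j(w)E_i(z),\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\Bigl(\delta\bigl(\tfrac{\gamma w}z\bigr)\psi_i(\gamma^{1/2}w)
-\delta\bigl(\tfrac w{\gamma z}\bigr)\varphi_i(\gamma^{-1/2}w)\Bigr).
\end{gather*}
Tensor products of graded modules with degrees bounded below are formed with the
coassociative Drinfeld coproduct \cite{DF,Gr}:
\begin{equation}\label{cop}
\begin{aligned}
\Delta E_i(z)&=E_i(z)\otimes1+\varphi_i(\gamma_1^{1/2}z)\otimes E_i(\gamma_1z),\\
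\Delta F_i(z)&=1\otimes F_i(z)+F_i(\gamma_2z)\otimes\psi_i(\gamma_2^{1/2}z).
\end{aligned}
\end{equation}
Here $\gamma_1=\gamma\otimes1$, $\gamma_2=1\otimes\gamma$ and
$\Delta\gamma=\gamma_1\gamma_2$.

We now describe the dual algebra. For $p\in\cO$ with $p(1),\dot p\in\Z$ let
\[
C(p;x)=x^{-p(1)/2}q^{-\dot p/2}\exp\Bigl(-\sum_{r>0}p(q^r)\frac{x^r}r\Bigr).
\]
This takes sums in $p$ to products, $C(q^kp;x)=C(p;q^kx)$, and
$C(1;x)=s(x)$. Put
\[
M=\bar M=\frac{q+q^{-1}\xi}{1+\xi},\qquad f(x)=C(M;x),\qquad
g(x)=C([3]-[2]M;x).
\]
As with the $Z$-algebras of \cite{LW}, the relations involve infinite sums, so we
define the algebra through its modules. A \emph{module over $\bB=\bB_q(m,N)$} is a
space $W$ with currents $Y_a(z)=\sum_{r\in\Z}Y_a(r)z^{-r}$ in
$\operatorname{Hom}(W,W((z)))$, $1\le a<m$, such that
\begin{gather}
\begin{split}
g(w/z)Y_a(z)Y_a(w)&+g(z/w)Y_a(w)Y_a(z)\\
&=-[N/2]\bigl(\tilde\delta(\xi w/z)+\tilde\delta(\xi z/w)\bigr),
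\end{split}\label{R1}\\
f(w/z)Y_a(z)Y_b(w)+f(z/w)Y_b(w)Y_a(z)=0\qquad(|a-b|=1),\label{R2}\\
[Y_a(z),Y_b(w)]=0\qquad(|a-b|>1),\label{R3}\\
T_{ab}(q^{-1}w,qw,w)=(q-q^{-1})Y_b(w)\qquad(|a-b|=1).\label{R4}
\end{gather}
In the Serre relation \eqref{R4}, with $x=z_2/z_1$,
\begin{equation}\label{T}
\begin{split}
T_{ab}(z_1,z_2,w)={}&g(x)f(w/z_1)f(w/z_2)\,Y_a(z_1)Y_a(z_2)Y_b(w)\\
&+[N/2]\Bigl(\frac1{s(\xi x)}+\frac1{s(x/\xi)}\Bigr)Q\,Y_b(w),
\end{split}
\end{equation}
\[
Q=\frac{w^2+z_1z_2-Mw(z_1+z_2)}{w(z_1z_2)^{1/2}}.
\]

The substitution in \eqref{R4} is legitimate. Indeed
$M(1+\xi^{-1})=q^{-1}+q\xi^{-1}$ gives $f(y)f(y/\xi)=s(y/q)s(qy/\xi)$, so
$Q=f(w/z_1)f(w/z_2)$ when $x=\xi^{\pm1}$. Hence $T_{ab}$ is skew-symmetric in
$z_1,z_2$ by \eqref{R1}. On any vector its powers of $z_2$ and $w$ are bounded
below by \eqref{R2}, and then so are its powers of $z_1$.

The next statement shows that these relations deform a presentation of $\so_m$.
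Levels are measured with the form $\frac12\operatorname{tr}$.

\begin{proposition}\label{P}
Let $m\ge3$, and let $W$ be a torsion-free $\cO$-module with currents satisfying
\eqref{R1}--\eqref{R4}. Then $W/(q^{1/2}-1)W$ is an $\so_m$-module of level $N$,
on which $(E_{a,a+1}-E_{a+1,a})\otimes t^r$ acts as $Y_a(r)$.
\end{proposition}

\section{Fock space representations}

Let $\mathfrak h$ be the free $\cO$-module on the $\al_i$, with the symmetric form
$\la\al_i,\al_j\ra=[(\al_i|\al_j)]$. The bar and the dot act on coefficients.
Take bosons with
\[
[\al_i(r),\al_j(t)]=r\,\delta_{r+t,0}\,\la\al_i,\al_j\ra|_{q\to q^r}.
\]
For $A=\sum A_i(q)\al_i$ and $r>0$ put $A(\pm r)=\sum A_i(q^r)\al_i(\pm r)$. Let
$e_1,\dots,e_n$ be invertible, mutually anticommuting symbols of weights $\ep_i$,
and set $e_{-i}=e_i^{-1}$, $e_0=1$. For odd $N$ we also take a fermion
$\chi(z)=\sum_{r\in\Z+1/2}\chi(r)z^{-r}$, anticommuting with $e_1,\dots,e_n$, with
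$\{\chi(r),\chi(t)\}=(q^r+q^{-r})\delta_{r+t,0}$. Thus
\begin{equation}\label{chi}
\chi(z)\chi(w)={:}\chi(z)\chi(w){:}+\frac{\tau\,s(x)}{s(qx)s(x/q)},\qquad
x=\frac wz,\quad\tau=q^{1/2}+q^{-1/2}.
\end{equation}

The Fock space $\cF$ is generated from the vacuum by the $e_i^{\pm1}$ and by
$\al_i(-r)$, $\chi(-r)$ with $r>0$. The latter have degree $r$, and a monomial of
weight $\beta$ in the $e_i$ has degree $(\beta|\beta)/2$. The $e_i^{\pm1}$
($1\le i\le n$) and the $\chi(r)$ are odd. Let $\cF_m$ be the $m$-th super tensor
power of $\cF$. A superscript $(a)$ refers to its $a$-th factor.

Let $A,B\in\mathfrak h^m$ have the same value $\lambda$ at $q=1$, and let
$\mathsf e$ be a monomial of weight $\lambda$ in the $e_i^{(a)}$. Define
\[
V_{\mathsf e}(A,B;z)=\exp\Bigl(\sum_{r>0}\frac{A(-r)}rz^r\Bigr)
\exp\Bigl(-\sum_{r>0}\frac{B(r)}rz^{-r}\Bigr)Z\,\mathsf e\,Z,
\]
where $Z$ acts in weight $\beta$ by
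$z^{(\lambda|\beta)/2}q^{(\dot A-\dot B|\beta)/4}$. Replacing $z$ by $q^kz$
amounts to replacing $(A,B)$ by $(q^kA,q^{-k}B)$. In a normal product we move the
annihilation operators to the right, and place both factors $Z$ on each side of
the product of the two monomials.

Put $\mathsf e_i=e_ie_{i+1}^{-1}$ for $i<n$, and $\mathsf e_n=e_{n-1}e_n$ or $e_n$
according as $N$ is even or odd. By the theorems of Frenkel--Jing \cite{FJ} and
Bernard \cite{Br}, $\cF$ is a $\bU$-module with $\gamma=q$ and
\begin{align*}
E_i(z)&=V_{\mathsf e_i}(q^{-1/2}\al_i,q^{-1/2}\al_i;z),&
\psi_i(z)&=V_1(0,(q^{-1}-q)\al_i;z),\\
F_i(z)&=V_{\mathsf e_i^{-1}}(-q^{1/2}\al_i,-q^{1/2}\al_i;z),&
\varphi_i(z)&=V_1((q^{-1}-q)\al_i,0;z).
\end{align*}
For odd $N$ the expression for $E_n(z)$ is to be multiplied by $\chi(z)$ on the
right, and that for $F_n(z)$ by $\chi(z)$ on the left. By \eqref{cop}, $\cF_m$ is
a $\bU$-module of level $m$.

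Consider the ordered set
\[
J=\{1\prec\dots\prec n\prec0\prec-n\prec\dots\prec-1\},
\]
where $0$ is omitted for even $N$. Let $y_1\in\mathfrak h$ be determined by
$\la\al_i,y_1\ra=\delta_{i1}$, and define $y_j$ for $j\in J$ by
\begin{equation}\label{y}
\begin{aligned}
y_{i+1}&=y_i-q^{-i}\al_i,&y_{-i}&=y_{-i-1}-q^{i-h}\al_i&&(1\le i<n),\\
y_{-n}&=y_{n-1}-q^{1-n}\al_n,&y_{1-n}&=y_n-q^{1-n}\al_n&&(N\text{ even}),\\
y_0&=y_n-q^{-n}\al_n,&y_{-n}&=y_0-q^{1-n}\al_n&&(N\text{ odd}).
\end{aligned}
\end{equation}
For even $N$ the two expressions for $y_{1-n}$ agree. At $q=1$ we have
$y_{\pm i}=\pm\ep_i$ and $y_0=0$. For $1\le a<m$ set
\[
V_{a,j}(z)=V_{e_j^{(a)}e_{-j}^{(a+1)}}
\bigl(q^{1/2}y_j^{(a)}-q^{-1/2}y_j^{(a+1)},\
q^{1/2}\bar y_j^{(a)}-q^{-1/2}\bar y_j^{(a+1)};z\bigr),
\]
\[
\Lambda_{a,j}(z)=V_{a,j}(z)\quad(j\ne0),\qquad
\Lambda_{a,0}(z)=\tau^{-1}V_{a,0}(z)\chi^{(a)}(q^{-n}z)\chi^{(a+1)}(q^{-n}z).
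\]

\begin{theorem}\label{T1}
For $m\ge2$ the currents
\[
Y_a(z)=\sum_{j\in J}\Lambda_{a,j}(z)\qquad(1\le a<m)
\]
commute with $\bU$ and make $\cF_m$ a $\bB$-module.
\end{theorem}

We need two involutions of $\cF_m$. For odd $N$ let $\sigma$ be the total parity.
For even $N$ let $\sigma$ interchange $\al_{n-1}(r)$ with $\al_n(r)$, and $e_n$
with $e_n^{-1}$, in every factor. Let $\sigma'$ be the parity of the last factor.
Then $\sigma$ normalizes $\bU$, and it commutes with the $Y_a$ because it at most
interchanges $\Lambda_{a,n}$ and $\Lambda_{a,-n}$. The involution $\sigma'$
commutes with $\bU$ and $\sigma$, changes the sign of $Y_{m-1}$, and fixes the
other $Y_a$. Let $\widetilde\bU$ be the algebra of operators generated by $\bU$
and $\sigma$, and $\widetilde\bB$ the one generated by the $Y_a(r)$ and $\sigma'$.

\begin{theorem}\label{T2}
For $m\ge3$ there is a finite decomposition
\[
\cF_m=\bigoplus_\nu L_\nu\otimes W_\nu .
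\]
The $L_\nu$ are pairwise non-isomorphic irreducible $\widetilde\bU$-modules, and
the $W_\nu$ are pairwise non-isomorphic irreducible $\widetilde\bB$-modules. Each
$W_\nu$ has a graded $\cO$-form whose value at $q=1$ is an irreducible integrable
module of level $N$ over $\so_m$ extended by $\sigma'$.

Every operator commuting with one of $\widetilde\bU$, $\widetilde\bB$ agrees on
each finite-dimensional subspace of $\cF_m$ with an element of the other.
\end{theorem}

The highest weights which occur are listed in the proof of Lemma \ref{L3}.

\section{Proof of Theorem \ref{T1}}

Let $X(z)=V_{\mathsf e}(A,B;z)$ and $X'(w)=V_{\mathsf e'}(A',B';w)$, and put
$p=\la B,A'\ra$, $p'=\la B',A\ra$. Reordering the factors $Z$ in $X(z)X'(w)$
produces $(w/z)^{-p(1)/2}q^{(\dot p'-\dot p)/4}$. Every pair considered below
satisfies $p'=\bar p$, and then
\begin{equation}\label{ope}
X(z)X'(w)=C(p;w/z)\,{:}X(z)X'(w){:}\,.
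\end{equation}
For $p\in\Z[q^{\pm1}]$ we have $C(\bar p;x^{-1})=(-1)^{p(1)}C(p;x)$ as functions.
Interchanging two even operators inside a normal product gives the same sign. So
the matrix elements of the products in the two orders are expansions of one
rational function. By \eqref{chi} this remains true for even operators
containing $\chi$. A commutator therefore vanishes as soon as the poles with
$z,w\neq0$ cancel.

We call each equation $y'=y-q^l\al_i$ in \eqref{y} an \emph{$i$-step}.

\begin{lemma}\label{L1}
{\rm(a)} Suppose $(\al_i|\al_i)=2$. For each $i$-step we have
$\la\al_i,y\ra=q^{l+1}$ and $\la\al_i,y'\ra=-q^{l-1}$. For odd $N$ the pairings
of $\al_n$ with $y_n,y_0,y_{-n}$ are $q^{1-n}$, $q^{1-n}-q^{-n}$, $-q^{-n}$. All
other $\la\al_i,y_j\ra$ vanish. In particular $y_{-1}=-\xi^{-1}y_1$.

{\rm(b)} Put $D_{ij}=M-\la\bar y_i,y_j\ra$. Then $D_{ji}=\bar D_{ij}$ and
\[
D_{ij}=\begin{cases}
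0,&i=j\ne0,\\
q^{-1},&i\prec j,\ j\ne-i,\\
q^{-1}+q^{2i-1-h},&j=-i,\ 1\le i\le n,\\
q+q^{-1}-1,&i=j=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
An $i$-step adds $q^l$ to the pairing with each neighbour of $\al_i$, and
subtracts $q^l\la\al_i,\al_i\ra$ from the pairing with $\al_i$. Following
\eqref{y} from $y_1$ gives (a).

We have $\bar y_1=y_1$, and the coefficient of $\al_1$ in
$y_1-y_{-1}=(1+\xi^{-1})y_1$ is $q^{-1}+q^{1-h}$. Hence $\la y_1,y_1\ra=M$. The
value of $D_{i1}$ is now the coefficient of $\al_1$ in $\bar y_1-\bar y_i$, which
is as stated.

Fix $i$ and let $j$ move along the steps. A $k$-step changes $D_{ij}$ by
$q^l\overline{\la\al_k,y_i\ra}$. For $1\le i\le n$, part (a) shows that the only
nonzero changes are $-q$ on reaching $i$, $q^{-1}$ on leaving $i$, $q^{2i-1-h}$
on reaching $-i$, and $-q^{2i-1-h}$ on leaving $-i$. For the row $-i$ the changes
at these four places are $q^{h+1-2i}$, $-q^{h+1-2i}$, $-q$, $q^{-1}$.

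The rows $\pm n$ for even $N$ are an exception, because the path branches. There
the changes are $-q,q^{-1}$ along the branch through the row index, and
$q^{-1},-q$ along the other branch. For the row $0$ the changes are $q^{-1}-1$ on
reaching $0$ and $1-q$ on leaving it. Adding up the changes gives (b).
\end{proof}

\subsection*{Commutation with $\bU$}
By coassociativity we may take $m=2$, and we write $\Lambda_j=\Lambda_{1,j}$. It
is enough to treat $\Delta E_i$ and $\Delta F_i$, since their commutator
determines the Cartan currents. Write $\Delta E_i=E'+E''$ and
$\Delta F_i=F'+F''$, in the order of \eqref{cop}. The table gives the data $A,B$
of these terms as multiples of $\al_i$ in the two factors. It also gives $p,p'$
for the product with $V_{1,j}(w)$, where $t=\la\al_i,y_j\ra$.
\[
\begin{array}{c|c|c|c|c}
&A&B&p&p'\\ \hline
E'&(q^{-1/2},0)&(q^{-1/2},0)&t&\bar t\\
E''&(q^{-1/2}-q^{3/2},q^{1/2})&(0,q^{-3/2})&-q^{-2}t&-q^2\bar t\\
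F'&(0,-q^{1/2})&(0,-q^{1/2})&t&\bar t\\
F''&(-q^{3/2},0)&(-q^{-1/2},q^{-3/2}-q^{1/2})&-q^{-2}t&-q^2\bar t
\end{array}
\]
For both $X=E$ and $X=F$, the data of $X'$ minus those of $X''$ are
\[
A=q\,(q^{1/2},-q^{-1/2}),\qquad B=q^{-1}(q^{1/2},-q^{-1/2}).
\]
Hence for every $i$-step $y_k=y_j-q^l\al_i$,
\begin{equation}\label{same}
{:}X'(z)V_{1,k}(w){:}\ \text{ and }\ {:}X''(z)V_{1,j}(w){:}\
\text{ have equal data at }z=q^{l-1}w.
\end{equation}

Suppose $(\al_i|\al_i)=2$. By Lemma \ref{L1}(a), poles occur only in
$X'\Lambda_k$ and $X''\Lambda_j$ for the two $i$-steps. Both products have the
contraction $1/s(q^{l-1}w/z)$. Since $\mathsf e_i=\pm e_je_{-k}$, their monomials
for $X=E$ are, up to a common sign,
\[
e_j^{(1)}e_{-k}^{(2)}\quad\text{and}\quad e_{-k}^{(2)}e_j^{(1)}.
\]
For $X=F$ they are $e_{-j}^{(2)}e_k^{(1)}$ and $e_k^{(1)}e_{-j}^{(2)}$. In each
case the two monomials are opposite, so the poles cancel by \eqref{same}.

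Now let $N$ be odd and $i=n$, and put $x=q^{1-n}w/z$. The products $X'\Lambda_0$
and $X''\Lambda_0$ contain, respectively,
\[
\frac{s(x)}{\tau s(x/q)}\chi(z)\chi(q^{-n}w),\qquad
\frac{s(x/q^3)}{\tau s(x/q^2)}\chi(qz)\chi(q^{-n}w).
\]
Since ${:}\chi(z)\chi(z){:}=0$, formula \eqref{chi} shows that these equal
$1/s(x/q^2)$ and $1/s(x/q)$ up to regular terms. The only other poles are
$1/s(x/q^2)$ in $X''\Lambda_n$ and $1/s(x/q)$ in $X'\Lambda_{-n}$. Put
$\chi_a=\chi^{(a)}(q^{-n}w)$. At the poles the remaining odd factors are
\[
\begin{array}{c|cc|cc}
&X'\Lambda_0&X''\Lambda_n&X'\Lambda_{-n}&X''\Lambda_0\\ \hline
X=E&e_n^{(1)}\chi_2&-e_n^{(1)}\chi_2&e_n^{(2)}\chi_1&-e_n^{(2)}\chi_1\\
X=F&e_{-n}^{(2)}\chi_1&-e_{-n}^{(2)}\chi_1&e_{-n}^{(1)}\chi_2&-e_{-n}^{(1)}\chi_2
\end{array}
\]
Again the poles cancel by \eqref{same}. Thus the $Y_a$ commute with $\bU$.

\subsection*{The quadratic relations}
Relation \eqref{R3} is clear. If $|a-b|=1$, the pair $V_{a,i}(z)$, $V_{b,j}(w)$
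has $p=D_{ij}-M$. With $x=w/z$, its contraction multiplied by $f(x)$ is
\[
f_{ij}(x)=C(D_{ij};x).
\]
This has no poles unless $i=j=0$. In that case $f_{00}(x)=s(qx)s(x/q)/s(x)$
multiplies two fermions from the common tensor factor, and the product is regular
by \eqref{chi}. Since $D_{ij}(1)=p(1)+1$, reversing the order now changes the
sign. This proves \eqref{R2}.

The pair $V_{a,i}(z)$, $V_{a,j}(w)$ has $p=[2](M-D_{ij})$. Its contraction
multiplied by $g(x)$ is $g_{ij}(x)=C([3]-[2]D_{ij};x)$. With $u_i=q^{h-2i}$ we
obtain
\[
g_{ij}(x)=\begin{cases}
s(x)s(q^2x)s(x/q^2),&i=j\ne0,\\
s(q^2x),&i\prec j,\ j\ne-i,\\
s(x/q^2),&j\prec i,\ j\ne-i,\\
s(qx)s(x/q)/s(x),&i=j=0,
\end{cases}
\]
and, for $1\le i\le n$,
\[
g_{i,-i}(x)=\frac{s(q^2x)}{s(x/u_i)s(x/u_{i-1})},\qquad
g_{-i,i}(x)=\frac{s(x/q^2)}{s(u_ix)s(u_{i-1}x)}.
\]
As before, $g(x)Y_a(z)Y_a(w)$ and $-g(x^{-1})Y_a(w)Y_a(z)$ are expansions of one
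function $R(z,w)=-R(w,z)$. By its residue at $x=u$ we mean the coefficient of
$1/s(x/u)$.

In each term $(i,-i)$ with $i\ne0$ the product of the monomials is $-1$. For
$1\le i<n$, the residues of $g_{i,-i}$ and $g_{i+1,-i-1}$ at $x=u_i$ are
$s(q^2u_i)/s(q^{-2})$ and $s(q^2u_i)/s(q^2)$, which are opposite. The two normal
products agree there, because \eqref{y} gives
\begin{equation}\label{tel}
y_i+u_iy_{-i}=y_{i+1}+u_iy_{-i-1}.
\end{equation}
So these poles cancel.

For even $N$ we have $u_n=q^{-2}$, which is not a pole of $g_{n,-n}$. For odd $N$
we have $u_n=q^{-1}$, and there the residue of $-g_{n,-n}$ is $\tau^{-1}$. In the
term $(0,0)$ only the double contraction of the fermions is singular. It
contributes $-s(x)/(s(qx)s(x/q))$, whose residue at $q^{-1}$ is $-\tau^{-1}$.
Since $y_n+q^{-1}y_{-n}=y_0+q^{-1}y_0$, these poles cancel too.

At $x=u_0=\xi$ the bosonic part of the term $(1,-1)$ is the identity, because
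$y_1+\xi y_{-1}=0$. The residue is $-s(q^2\xi)/s(q^2)=-[N/2]$. The poles of the
terms $(-i,i)$, and the second pole of the term $(0,0)$, are obtained by
interchanging $z$ and $w$. Therefore
\[
R(z,w)+[N/2]\Bigl(\frac1{s(\xi x)}+\frac1{s(x/\xi)}\Bigr)
\]
is regular. The difference of the two expansions of $R$ gives \eqref{R1}.

\subsection*{The Serre relation}
Put $\eta=\xi^{1/2}$. At $(z_1,z_2)=(q^{-1}w,qw)$ we have
\[
[N/2]\Bigl(\frac1{s(\xi q^2)}+\frac1{s(q^2/\xi)}\Bigr)
=\frac{\eta+\eta^{-1}}{\eta/q-q/\eta},\qquad
Q=\frac{(q-q^{-1})(\eta/q-q/\eta)}{\eta+\eta^{-1}}.
\]
So the second summand of \eqref{T} takes the value $(q-q^{-1})Y_b(w)$. We must
show that the first summand, viewed as a rational function, vanishes at this
point. It is the sum over $i,j,k\in J$ of the terms
\begin{equation}\label{triple}
g_{ij}(z_2/z_1)f_{ik}(w/z_1)f_{jk}(w/z_2)\,
{:}V_{a,i}(z_1)V_{a,j}(z_2)V_{b,k}(w){:}\,,
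\end{equation}
with the fermionic factor of $\Lambda$ inserted for each index equal to $0$. Our
formulas give the following zeros:
\begin{itemize}
\item $f_{ik}(q)=0$ if $i\prec k$;
\item $f_{jk}(q^{-1})=0$ if $k\prec j$;
\item $g_{ij}(q^2)=0$ if $j\preceq i$, except for $(i,j)=(0,0)$ and, when $N$ is
even, for $(i,j)=(-n,n)$.
\end{itemize}
If neither of the first two applies, then $j\preceq k\preceq i$ and the third
does, apart from the two exceptions.

The first exception forces $i=j=k=0$. Both factors $f_{00}$ vanish at our point,
and each Wick term contains at most one contraction involving $w$, so one zero
survives. The second exception forces $k=\pm n$. Then one factor is
$f_{n,-n}(x)=f_{-n,n}(x)=s(qx)s(x/q)$, which vanishes at $x=q^{\pm1}$. In all other
terms, a factor $f_{00}$ or $g_{00}$ together with its fermions is regular at our
point. So \eqref{triple} vanishes whenever $g_{ij}$ is regular at $q^2$.

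There remain the pairs $(i,j)=(n-2,2-n)$ and $(n-1,1-n)$ for even $N$, where
$g_{ij}$ has a simple pole at $q^2$. Put $z_1=q^{-1}w$ and let $z_2\to qw$. The
terms with $i\prec k$ vanish identically. For $i=k=n-1$ the factor
$f_{jk}(w/z_2)=s(qw/z_2)^2$ has a double zero. For $k\preceq n-2$ both terms
contain the factor $s(qw/z_2)$. Their residues along $z_2=q^2z_1$ cancel
identically in $w$ by \eqref{tel}, so their sum is $s(qw/z_2)$ times a regular
function. All the limits are therefore zero. This proves \eqref{R4} and
Theorem \ref{T1}.

\section{The classical limit and the proof of Theorem \ref{T2}}

\begin{proof}[Proof of Proposition \ref{P}]
By skew-symmetry $T_{ab}=s(z_2/z_1)S$, where $S$ is symmetric in $z_1,z_2$ and
its powers of all variables are bounded below on each vector. As $W$ is
torsion-free, \eqref{R4} gives $S(q^{-1}w,qw,w)=-Y_b(w)$.

Now put $q=1$, so that $f=g=s$ and $Q=s(w/z_1)s(w/z_2)$. By \eqref{R1} the operator
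$[Y_a(r),Y_a(t)]+rN\delta_{r+t,0}$ depends only on $r+t$. It is skew in $r,t$,
hence zero. By \eqref{R2}, $[Y_a(r),Y_b(t)]$ depends only on $r+t$ when $|a-b|=1$.
Moreover
\[
S=s(w/z_1)s(w/z_2)\bigl(Y_a(z_1)Y_a(z_2)Y_b(w)+Ns(z_2/z_1)^{-2}Y_b(w)\bigr),
\]
and by \eqref{R2} we may move $Y_b(w)$ to any position in the triple product.
Solve for the four products in $[Y_a(z_1),[Y_a(z_2),Y_b(w)]]$. The terms
containing $N$ cancel, and we get $\delta(w/z_1)\delta(w/z_2)S(w,w,w)$. Thus
\[
[Y_a(r),[Y_a(r'),Y_b(t)]]=-Y_b(r+r'+t).
\]

Let $\mathfrak l$ be the Lie algebra defined by these three relations and
\eqref{R3}, with a central element in place of $N$. It maps onto $\so_m$. The
$Y_a(0)$ satisfy the defining relations of $\mathfrak{so}_m$ \cite{Bm} and act
locally finitely on $\mathfrak l$, so $\mathrm{Spin}_m$ acts on $\mathfrak l$. The
elements $\theta_a=\exp(\frac\pi2Y_a(0))$ of $\mathrm{Spin}_m$ generate an
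extension of $S_m$. Its kernel is generated by the $\theta_a^2$, which multiply
each current by a sign.

The $\theta_a$ with $a\ne2$ fix $Y_1(z)$, and $\theta_a\theta_{a+1}$ sends
$Y_a(z)$ to $\pm Y_{a+1}(z)$. Transporting $Y_1(z)$ therefore gives, up to sign,
one current for each two-element subset of $\{1,\dots,m\}$. Any two of these
currents are simultaneously conjugate to two of the $Y_a$, up to sign. So their
modes and the central element span a subalgebra, which must be $\mathfrak l$. This
spanning set maps to a basis of $\so_m$, and hence $\mathfrak l\cong\so_m$.
\end{proof}

The monomial basis of $\cF_m$ spans an $\cO$-form which is stable under $\sigma$,
$\sigma'$ and the modes of $E_i,F_i,Y_a$. By the boson-fermion correspondence its
value $\cF^0$ at $q=1$ is the Fock space of $Nm$ fermions $b_j^{(a)}(z)$, $j\in J$,
with half-integral modes; here $\chi=\sqrt2\,b_0$. The currents $E_i,F_i$ become
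generators of the diagonal $\so_N$ of level $m$. The currents $Y_a$ become
$\sum_jb_j^{(a)}b_{-j}^{(a+1)}$, which generate $\so_m$ of level $N$.

The next lemma is a form of the classical duality \cite{Ha}. To obtain the exact
statement that we need, we recall its derivation from the denominator identity,
as in \cite{KP}.

\begin{lemma}\label{L3}
For $m\ge3$ there is a finite decomposition
$\cF^0=\bigoplus_\nu L^0_\nu\otimes W^0_\nu$. The $L_\nu^0$ are pairwise
non-isomorphic irreducible integrable modules over $(\so_N,\sigma)$, and the same
holds for the $W_\nu^0$ over $(\so_m,\sigma')$.
\end{lemma}

\begin{proof}
Put $l=\lfloor m/2\rfloor$ and $\kappa=N+m-2$. To a pair of finite weights
$\lambda,\mu$ attach the point $(\beta,\beta')\in\mathbb R^{n+l}$ with
\[
\beta_i=\lambda_i+N/2-i,\qquad\beta'_a=\kappa/2-(\mu_a+m/2-a).
\]
Let $\rho$ be the point attached to $(0,0)$. Its coordinates form the set
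\[
I=(N/2+\Z)\cap[0,\kappa/2].
\]

Consider the affinization of $\mathfrak{so}_{N+m}$ twisted by
$\operatorname{diag}(1_N,-1_m)$ \cite[Chapter 8]{K}. Its roots are those of
$\so_N\oplus\so_m$ together with the weights of the fermion modes, and its Weyl
vector is $\rho$, at level $\kappa$. Its Weyl group is generated by the
reflections in the following hyperplanes:
\begin{itemize}
\item a sum or difference of two coordinates lies in $\kappa\Z$;
\item one coordinate lies in $\kappa\Z$, if $N$ is odd;
\item one coordinate lies in $\kappa/2+\kappa\Z$, if $m$ is odd.
\end{itemize}
For even $N$ we have $0\in I$, and for even $m$ we have $\kappa/2\in I$. So in all
cases the orbit of $\rho$ is its orbit under all signed permutations and
translations by $\kappa\Z^{n+l}$.

Divide the denominator identity of this algebra by the denominator of
$\so_N\oplus\so_m$. By the Weyl--Kac formula, the supercharacter of $\cF^0$ is then
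a sum of irreducible characters, one for each dominant point $w\rho$, with sign
$\det w$. Even and odd vectors have degrees in $\Z$ and $\Z+\frac12$, so nothing
cancels. Hence each dominant $w\rho$ gives exactly one constituent, of parity
$\det w$. Its highest vector is the product of the fermion modes whose walls
separate $\rho$ from $w\rho$, since $\rho-w\rho$ is a sum of distinct positive
roots in only one way.

The dominant points are found as follows. Split $I$ into
$\beta_1>\dots>\beta_n$ and $\beta'_1<\dots<\beta'_l$, and then apply any of the
moves
\begin{align*}
\beta_1&\mapsto\kappa-\beta_1,&\beta_n&\mapsto-\beta_n\quad(N\text{ even}),\\
\beta'_1&\mapsto-\beta'_1,&\beta'_l&\mapsto\kappa-\beta'_l\quad(m\text{ even}).
\end{align*}
The two moves on the right are induced by $\sigma$ and $\sigma'$.

The weight $\lambda$ determines the splitting. If $\sigma\lambda\ne\lambda$, then
$N$ is even and $\beta_1'=0$, so the weights $\mu$ paired with $\lambda$ form one
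$\sigma'$-orbit. If $\sigma\lambda=\lambda$, they form two orbits, distinguished by
the sign of $\beta'_1$. We claim that $\sigma$ acts with opposite signs on their
highest vectors. For odd $N$ this holds because $\sigma$ is the parity and
$\beta'_1\mapsto-\beta'_1$ is a reflection in the Weyl group. For even $N$ we have
$\beta_n=0$. The highest vector contains no mode with index $\pm n$ if
$\beta'_1>0$. If $\beta'_1<0$ it contains exactly two, belonging to the walls
$\beta'_1\pm\beta_n=0$, and $\sigma$ interchanges them. This proves the claim.

So the multiplicity space of each irreducible $(\so_N,\sigma)$-module in $\cF^0$
is irreducible under $(\so_m,\sigma')$. The argument is symmetric in $N$ and $m$,
which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The graded pieces of $\cF_m$ are finite-dimensional, and a vector of
$\mathfrak{so}_N$-weight $\lambda$ has degree at least $(\lambda|\lambda)/2m$. Each
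Chevalley raising or lowering generator shifts the weight by a root and the
degree by at most one, so it acts locally nilpotently. By Lusztig's theorems
\cite{L}, $\cF_m$ is a direct sum of irreducible integrable highest weight
$\bU$-modules, and these have the classical characters. Thus
\[
\cF_m=\bigoplus_\lambda L_q(\lambda)\otimes H_\lambda ,
\]
where $H_\lambda$ is the space of highest vectors of finite weight $\lambda$.
Since $\cF_m$ and $\cF^0$ have the same character, $H_\lambda$ has the same graded
dimension as the corresponding space $H^0_\lambda\subset\cF^0$.

Intersect $H_\lambda$ with the $\cO$-form and put $q=1$. This preserves graded
dimensions. The resulting vectors are killed by the zero modes of the $E_i$, and
by every product of modes of the $E_i,F_i$ which lowers the degree. They
therefore lie in $H^0_\lambda$, and they fill it by the dimension count.

If $\sigma\lambda\ne\lambda$, take $L_\nu=L_q(\lambda)\oplus L_q(\sigma\lambda)$
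and $W_\nu=H_\lambda$, once for each such pair. If $\sigma\lambda=\lambda$, take
for $W_\nu$ each eigenspace of $\sigma$ on $H_\lambda$, and for $L_\nu$ the module
$L_q(\lambda)$ with the corresponding action of $\sigma$. Then
$\cF_m=\bigoplus L_\nu\otimes W_\nu$, and the $L_\nu$ are absolutely irreducible
and pairwise non-isomorphic. By Theorem \ref{T1} each $W_\nu$ is stable under
$\widetilde\bB$. By the previous paragraph its $\cO$-form $W_\nu^{\cO}$
specializes to the module $W^0_\nu$ of Lemma \ref{L3}.

Fix $d\ge0$ and $r\in\Z$. Let $\mathcal H$ be the direct sum over $\nu$ of the
$\cO$-modules of homogeneous maps $(W_\nu^{\cO})_{\le d}\to W_\nu^{\cO}$ of degree
$r$. It is finitely generated. The monomials of degree $r$ in $\sigma'$ and the
modes of the $Y_a$ span a submodule of $\mathcal H$. By Lemma \ref{L3} and the
Jacobson density theorem, this submodule is everything modulo $q^{1/2}-1$. By
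Nakayama's lemma it equals $\mathcal H$.

The degrees in each $W_\nu$ lie in one class modulo $\Z$, as $W_\nu^0$ is
irreducible. Hence every element of $\prod_\nu\operatorname{End}W_\nu$ agrees on
each finite-dimensional subspace with an element of $\widetilde\bB$. In
particular the $W_\nu$ are absolutely irreducible and pairwise non-isomorphic.
The commutants of $\widetilde\bU$ and $\widetilde\bB$ are therefore
$\prod_\nu\operatorname{End}W_\nu$ and $\prod_\nu\operatorname{End}L_\nu$. The
density theorem applied to the $L_\nu$ completes the proof.
\end{proof}

The hypothesis $m\ge3$ in Theorem \ref{T2} reflects the classical situation, since
$\so_2$ is a Heisenberg algebra. We have not treated the Ramond sectors or the
symplectic algebras, and we make no claim about a Poincar\'e--Birkhoff--Witt
basis of $\bB$.

\begin{thebibliography}{HHLQ}

\bibitem[BK]{BK} J.~Bae and J.-H.~Kwon, \emph{$q$-deformed Howe duality for
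orthosymplectic Lie superalgebras}, arXiv:2506.05959.

\bibitem[Be]{Be} J.~Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. 165 (1994).

\bibitem[Bm]{Bm} S.~Berman, \emph{On generators and relations for certain
involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra 17 (1989).

\bibitem[Br]{Br} D.~Bernard, \emph{Vertex operator representations of the quantum
affine algebra $U_q(B_r^{(1)})$}, Lett. Math. Phys. 17 (1989).

\bibitem[DF]{DF} J.~Ding and I.~Frenkel, \emph{Isomorphism of two realizations of
quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$}, Comm. Math. Phys. 156
(1993).

\bibitem[DI]{DI} J.~Ding and K.~Iohara, \emph{Drinfeld comultiplication and vertex
operators}, J. Geom. Phys. 23 (1997).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{A new realization of Yangians and quantized
affine algebras}, Soviet Math. Dokl. 36 (1988).

\bibitem[FJM1]{FJM1} B.~Feigin, M.~Jimbo and E.~Mukhin, \emph{The
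$(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting},
Comm. Math. Phys. 367 (2019).

\bibitem[FJM2]{FJM2} B.~Feigin, M.~Jimbo and E.~Mukhin, \emph{Quantum toroidal
comodule algebra of type $A_{n-1}$ and integrals of motion}, SIGMA 18 (2022).

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{Deformations of $W$-algebras
associated to simple Lie algebras}, Comm. Math. Phys. 197 (1998).

\bibitem[Fr]{Fr} I.~Frenkel, \emph{Representations of affine Lie algebras, Hecke
modular forms and Korteweg--de Vries type equations}, Lecture Notes in Math. 933,
Springer, 1982.

\bibitem[FJ]{FJ} I.~Frenkel and N.~Jing, \emph{Vertex representations of quantum
affine algebras}, Proc. Nat. Acad. Sci. USA 85 (1988).

\bibitem[GK]{GK} A.~Gavrilik and A.~Klimyk, \emph{$q$-deformed orthogonal and
pseudo-orthogonal algebras and their representations}, Lett. Math. Phys. 21
(1991).

\bibitem[Gr]{Gr} P.~Gross\'e, \emph{On quantum shuffle and quantum affine
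algebras}, J. Algebra 318 (2007).

\bibitem[Ha]{Ha} K.~Hasegawa, \emph{Spin module versions of Weyl's reciprocity
theorem for classical Kac--Moody Lie algebras}, Publ. Res. Inst. Math. Sci. 25
(1989).

\bibitem[HHLQ]{HHLQ} W.~Hu, F.~Huang, Y.~Li and X.~Qi, \emph{Level-rank dualities
and moving vectors}, arXiv:2604.25340.

\bibitem[JL]{JL} C.~Jiang and C.~H.~Lam, \emph{Level-rank duality for vertex
operator algebras of types $B$ and $D$}, arXiv:1703.04889.

\bibitem[JS]{JS} M.~Jimbo and J.~Shiraishi, \emph{A coset-type construction for
the deformed Virasoro algebra}, Lett. Math. Phys. 43 (1998).

\bibitem[K]{K} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, \emph{Spin and wedge representations of
infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. USA 78
(1981).

\bibitem[LW]{LW} J.~Lepowsky and R.~Wilson, \emph{The structure of standard
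modules, I}, Invent. Math. 77 (1984).

\bibitem[L]{L} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.

\bibitem[NUW]{NUW} M.~Noumi, T.~Umeda and M.~Wakayama, \emph{Dual pairs, spherical
harmonics and a Capelli identity in quantum group theory}, Compositio Math. 104
(1996).

\bibitem[ST]{ST} A.~Sartori and D.~Tubbenhauer, \emph{Webs and $q$-Howe dualities
in types BCD}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[U]{U} D.~Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock
spaces and Kazhdan--Lusztig polynomials}, Progr. Math. 191, Birkh\"auser, 2000.

\bibitem[W]{W} H.~Wenzl, \emph{Dualities for spin representations},
arXiv:2005.11299.

\end{thebibliography}

\end{document}
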